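\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage[skip=3pt]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\epsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
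\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\oL}{\overline L}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The expected signature of entire sig-jump-diffusions\\ from a pathwise identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuchiero, Primavera and Svaluto-Ferro which represents the expected signature of an \textit{entire sig-jump-diffusion} through a linear ODE in the extended tensor algebra. The proof takes one page, relies only on textbook stochastic calculus, and invokes no duality theorem. Once integrated in time, the difference between a signature functional and the value predicted by the ODE is, path by path, an integral of centered random variables.

The argument covers arbitrary starting points and does not use two of the original regularity assumptions. It also shows that one of the two moment bounds can be replaced by almost sure integrability.
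\end{abstract}

\noindent\textbf{Keywords:} expected signature, jump-diffusions, moment formula, duality\\
\noindent\textbf{MSC (2020) Classification:} 60L10, 60J76, 60G44

\tableofcontents

\section{Introduction}

Expected signatures play the role of moments for laws on path space, so one would like to compute them without simulation. \citet{CPS} achieve this for \textit{entire sig-jump-diffusions}, that is, semimartingales $X$ whose drift, covariance and jump moments are convergent series in their signature $\X$. Their main theorem (Theorem~3.13 there) states that, under integrability conditions,
\[
\E[\pair{\bu}{\X_T}]=\pair{\bc(T)}{\e_\emptyset}
\qquad\text{whenever}\qquad
\partial_t\bc=\oL(\bc),\quad \bc(0)=\bu .
\]
Here $\bu$ may have infinitely many nonzero components, and $\oL$ is a linear operator built from the characteristics of $X$. In this paper we prove that theorem by a shorter route. We obtain the following.

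\begin{itemize}
\item \textbf{The expected signature formula.} We derive it in full generality, and for every starting point, from one lemma and one change in the order of integration (Lemma~\ref{lem:centered}, Theorem~\ref{th:main}).
\item \textbf{Weaker assumptions.} Neither the left-continuity of the characteristics nor the c\`adl\`ag property of $\pair{\bc(s)}{\X}$ is used (Remark~\ref{rem:original}). With a few more lines, the moment bound on $\pair{\oL(\bc(s))}{\X_t}$ reduces to pathwise integrability (Proposition~\ref{prop:weaker}).
\item \textbf{Score matching.} The reduction of score learning to a deterministic optimization problem, Theorem~4.9 in \citet{CPS}, follows directly (Corollary~\ref{cor:score}).
\end{itemize}

\paragraph{The pathwise identity.}
Write $M_t(\bv):=\pair{\bv}{\X_t}-\pair{\bv}{\e_\emptyset}-\int_0^t\pair{\oL(\bv)}{\X_r}\,dr$. The ODE and Fubini's theorem give, along almost every path,
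\[
\int_0^\tau\big(\pair{\bu}{\X_t}-\pair{\bc(t)}{\e_\emptyset}\big)\,dt=\int_0^\tau M_{\tau-s}(\bc(s))\,ds,\qquad \tau\in[0,T].
\]
It therefore suffices to know that the random variables $M_t(\bc(s))$ have mean zero.

\paragraph{Comparison with the original proof.}
The only earlier proof known to us is that of \citet{CPS}. It observes that $X$ is special, checks the integrability of the jump moments along the path, and computes the drift of each signature component (Remark~3.4, Lemma~3.5). The drift is rewritten with shifts and shuffles (Corollary~3.8), and the local martingale property is extended to infinite series (Theorem~3.12). The conclusion is then taken from a duality result, Lemma~A.1 in \citet{CST}. Other starting points require a second algebraic computation (Corollaries~3.9 and~3.15).

Here the identity above replaces the duality result. The drift is computed in a single equation, which is the same for every starting point. No estimate of the jump moments is needed, because the assumed bound on the partial sums of $\pair{\bc(s)}{\X}$ already allows us to compensate the jumps. None of the results just listed enters our proofs.

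\paragraph{Related work on duality and expected signatures.}
Our ingredients are classical, and the contribution lies in their arrangement. The usual route to moment formulas follows Theorem~4.4.11 in \citet{EK}; see Theorem~3.4 in \citet{CS}, and \citet{CST,Holo} for signature SDEs and holomorphic jump-diffusions. There one differentiates the expected duality function in each of its two time variables and applies Lemma~4.4.10 in \citet{EK}. Integration over a triangle is the device behind that lemma, and we borrow it. Performing it before taking expectations is what leads to Proposition~\ref{prop:weaker}. For other refinements of the general duality theorem, see Section~4.4 in \citet{EK} and \citet{FV}.

The tensor form of the signature equation and the exponent \eqref{eq:Q} appear in \citet{FS} and \citet{FHT}. Drift computations like the one in Lemma~\ref{lem:centered} are treated systematically by \citet{CR}. The dominated convergence step at the end of that lemma follows the proof of Theorem~3.12 in \citet{CPS}.

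\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and states the textbook facts that we use. Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:score} draws the consequence for score matching.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

An element $\bx$ of $T((\R^d)):=\prod_{n\ge0}(\R^d)^{\otimes n}$ has components $\bx_I$ with respect to the basis tensors $\e_I$, where $I$ runs through the words in $\{1,\dots,d\}$. The unit for $\otimes$ is $\e_\emptyset$. We regard vectors and matrices as tensors of level one and two, and put $e^\xi:=\sum_{n\ge0}\xi^{\otimes n}/n!$ for $\xi\in\R^d$.

A \emph{coefficient} is an element $\bv$ of the complexification of $T((\R^d))$. Its truncation at level $N$ is $\bv^{\le N}$, and $\bv$ is \emph{finite} if it equals one of its truncations. We set
\begin{equation}\label{eq:pairing}
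\pair{\bv}{\bx}:=\sum_{n\ge0}\Big(\sum_{|I|=n}\bv_I\bx_I\Big).
\end{equation}
We call $\bx$ \emph{group-like} if $\bx_\emptyset=1$ and $\pair{\e_I\shuffle\e_J}{\bx}=\bx_I\bx_J$ for all $I,J$, where $\shuffle$ is the shuffle product. Given $S\subseteq\R^d$, let $\cS$ consist of the group-like elements whose first level lies in $S$, with the $\sigma$-algebra generated by the components. Let $\cS^*$ consist of the coefficients for which the series over $n$ in \eqref{eq:pairing} converges absolutely at every $\bx\in\cS$.

Processes are indexed by $[0,T]$, the filtration is right-continuous, and stopping times take values in $[0,T]$. Localization refers to increasing stopping times $\sigma_k$ with $\PP(\sigma_k=T)\to1$. A condition of the form $\E[\sup|\cdot|]<\infty$ means that the supremum is bounded by an integrable random variable.

\subsection{Semimartingales and their signature}

The signature $\X$ of an $\R^d$-valued semimartingale $X$ is the group-like process which solves, component by component,
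\begin{equation}\label{eq:sig}
\Z_t=\bg+\int_0^t\Z_{r-}\otimes dX_r+\frac12\int_0^t\Z_{r-}\otimes d[X,X]^c_r
+\sum_{0<r\le t}\Z_{r-}\otimes\big(e^{\Delta X_r}-\e_\emptyset-\Delta X_r\big)
\end{equation}
with $\bg=\e_\emptyset$. Multiplying from the left shows that $\Z:=\bg\otimes\X$ solves \eqref{eq:sig} for any fixed $\bg$.

We use the following standard facts from \citet{JS}.
\begin{itemize}
\item[(F1)] The integral of a locally bounded predictable process with respect to a local martingale is a local martingale (I.4.34).
\item[(F2)] Let the jump measure of $X$ have compensator $K_t(d\xi)\,dt$, and let $W_t(\xi)$ be a predictable function with $W_t(0)=0$. If $\sum_{r\le t}|W_r(\Delta X_r)|$ is locally integrable, then
$\sum_{r\le t}W_r(\Delta X_r)-\int_0^t\int W_r(\xi)K_r(d\xi)\,dr$
is a well-defined local martingale (Theorem~II.1.8).
\item[(F3)] A local martingale which starts at zero, and is bounded by an integrable random variable up to a stopping time, has mean zero at that time (optional stopping and dominated convergence).
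\end{itemize}

\section{Entire sig-jump-diffusions}\label{sec:main}

\subsection{Characteristics and the associated linear operator}

We first recall the setting of \citet{CPS}.

\begin{definition}
Let $b:\cS\to\R^d$, let $a$ map $\cS$ to the positive semidefinite $d\times d$ matrices, and let $K$ be a kernel from $\cS$ to $\R^d\setminus\{0\}$ with finite moments of every order $n\ge2$. Set
\begin{equation}\label{eq:Q}
Q(\bx):=b(\bx)+\frac12a(\bx)+\int\big(e^\xi-\e_\emptyset-\xi\big)K(\bx,d\xi).
\end{equation}
Then $(b,a,K)$ are \emph{sig-coefficients} if for every word $I$ there is $\bQ^I\in\cS^*$ with $Q(\bx)_I=\pair{\bQ^I}{\bx}$ on $\cS$.
\end{definition}

\begin{definition}\label{def:process}
Fix sig-coefficients and $\bg\in\cS$. Let $X$ be a semimartingale such that $\Z:=\bg\otimes\X$ and its left limits lie in $\cS$, and write $b_t,a_t,K_t$ for the values of $b,a,K$ at $\Z_{t-}$. We call $X$ an \emph{entire sig-jump-diffusion started from $\bg$} if
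\begin{multline*}
f(X_t)-f(X_0)-\int_0^t\Big(\nabla f(X_{r-})^\top b_r+\frac12\operatorname{Tr}\big(a_r\nabla^2f(X_{r-})\big)\\
+\int\big(f(X_{r-}+\xi)-f(X_{r-})-\nabla f(X_{r-})^\top\xi\big)K_r(d\xi)\Big)dr
\end{multline*}
is a local martingale for every bounded $f\in C^2(\R^d)$.
\end{definition}

For $\bg=\e_\emptyset$ this is Definition~3.3 in \citet{CPS} without its left-continuity requirement. For general $\bg$ it covers the process denoted there by $X^{\bg}$.

By Theorem~II.2.42 in \citet{JS}, this martingale problem identifies the characteristics of the semimartingale $X$. Explicitly, $d[X,X]^c_t=a_t\,dt$, the jump measure has compensator $K_t(d\xi)\,dt$, and, with $\chi(\xi):=\xi1_{\{\|\xi\|\le1\}}$,
\begin{equation}\label{eq:decomp}
X_t=X_0+m_t+\int_0^tb^\chi_r\,dr+\sum_{0<r\le t}\big(\Delta X_r-\chi(\Delta X_r)\big),
\qquad b^\chi_r:=b_r-\int\big(\xi-\chi(\xi)\big)K_r(d\xi),
\end{equation}
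where $m$ is a local martingale with bounded jumps.

For finite $\bv$, the operator of \citet{CPS} is $L(\bv):=\sum_{I,J}\bv_{JI}\,\e_J\shuffle\bQ^I$, where $JI$ is the concatenated word. Applying the group-like property to each level of $\bQ^I$ and summing over the levels gives
\begin{equation}\label{eq:L}
\pair{L(\bv)}{\bx}=\sum_{I,J}\bv_{JI}\,\bx_J\,Q(\bx)_I=\pair{\bv}{\bx\otimes Q(\bx)},\qquad\bx\in\cS .
\end{equation}
The domain $\mathcal D(\oL)$ consists of those $\bv\in\cS^*$ for which
$\pair{\oL(\bv)}{\bx}:=\lim_{N}\pair{L(\bv^{\le N})}{\bx}$
exists at every $\bx\in\cS$.

\begin{definition}\label{def:admissible}
Let $X$ and $\Z$ be as in Definition~\ref{def:process}. For $\bv\in\mathcal D(\oL)$ put
\[
V^1_t:=\sup_N|\pair{\bv^{\le N}}{\Z_t}|,\qquad
V^2_t:=\sup_N|\pair{L(\bv^{\le N})}{\Z_t}|,\qquad
\Lambda_t(\bv):=\sup_{r\le t}V^1_r+\int_0^tV^2_r\,dr .
\]
We call $\bv$ \emph{admissible} if $\Lambda(\bv)$ is locally integrable. Its truncations are then admissible too. For admissible $\bv$ we set
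\[
M_t(\bv):=\pair{\bv}{\Z_t}-\pair{\bv}{\bg}-\int_0^t\pair{\oL(\bv)}{\Z_r}\,dr .
\]
\end{definition}

As usual, a solution $\bc$ of an ODE is understood to have components that are measurable in time. Then $\pair{\bc(s)}{\Z_t}$ and $\pair{\oL(\bc(s))}{\Z_t}$ are jointly measurable in $(s,t,\omega)$, being limits of finite sums of measurable functions.

\subsection{Expected signature via a pathwise identity}

The probabilistic part of the proof is contained in one lemma.

\begin{lemma}\label{lem:centered}
If $\bv$ is admissible and $\rho$ is a stopping time with $\E[\sup_{t\le\rho}|M_t(\bv)|]<\infty$, then $\E[M_\rho(\bv)]=0$.
\end{lemma}

\begin{proof}
Fix $N$. The linear form $\ell_r(\by):=\pair{\bv^{\le N}}{\Z_{r-}\otimes\by}$ involves finitely many components of $\by$, with predictable and locally bounded weights. Inserting \eqref{eq:decomp} into \eqref{eq:sig} gives
\begin{equation}\label{eq:one}
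\pair{\bv^{\le N}}{\Z_t-\bg}=\int_0^t\ell_r(dm_r)+\int_0^t\ell_r\big(b^\chi_r+\tfrac12a_r\big)\,dr+J_t,
\end{equation}
where $J_t:=\sum_{0<r\le t}\ell_r\big(e^{\Delta X_r}-\e_\emptyset-\chi(\Delta X_r)\big)$. The process $J$ has finite variation, since $\sum_r\|\Delta X_r\|^2<\infty$.

The left side of \eqref{eq:one} is bounded by $2\Lambda_t(\bv)$. Both integrals are locally bounded, because their jumps are. Hence $\sup_{r\le t}|J_r|$ is locally integrable. So is the variation of $J$, as it is at most $n+2\sup_{r\le t}|J_r|$ up to and including the time at which it first exceeds $n$. We may thus compensate $J$ by (F2). The total drift rate in \eqref{eq:one} becomes
\[
\ell_r\Big(b^\chi_r+\frac12a_r+\int\big(e^\xi-\e_\emptyset-\chi(\xi)\big)K_r(d\xi)\Big)
=\ell_r\big(Q(\Z_{r-})\big)=\pair{L(\bv^{\le N})}{\Z_{r-}},
\]
by \eqref{eq:Q} and \eqref{eq:L}. Together with (F1), this shows that $M(\bv^{\le N})$ is a local martingale.

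Let $(\sigma_k)$ localize $\Lambda(\bv)$. Since $|M_t(\bv^{\le N})|\le2\Lambda_t(\bv)$, (F3) yields
\[
\E[M_{\rho\wedge\sigma_k}(\bv^{\le N})]=0 .
\]
As $N\to\infty$, we have $M_t(\bv^{\le N})\to M_t(\bv)$ for all $t$ almost surely, the time integrands being dominated by $V^2$. Now let $N\to\infty$ and then $k\to\infty$ in the expectation. Dominated convergence applies, first with the bound $2\Lambda_{\sigma_k}(\bv)$ and then with $\sup_{t\le\rho}|M_t(\bv)|$.
\end{proof}

We can now prove the theorem of \citet{CPS}.

\begin{theorem}\label{th:main}
Let $X$ be an entire sig-jump-diffusion started from $\bg$, let $\Z=\bg\otimes\X$, and let $\bu\in\cS^*$. Suppose that $(\bc(t))_{t\in[0,T]}$ takes admissible values and solves
\begin{equation}\label{eq:ode}
\pair{\bc(t)}{\bx}=\pair{\bu}{\bx}+\int_0^t\pair{\oL(\bc(s))}{\bx}\,ds,\qquad t\in[0,T],\ \bx\in\cS .
\end{equation}
If
\begin{equation}\label{eq:moments}
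\E\Big[\sup_{s,t\le T}|\pair{\bc(s)}{\Z_t}|\Big]<\infty
\qquad\text{and}\qquad
\E\Big[\sup_{s,t\le T}|\pair{\oL(\bc(s))}{\Z_t}|\Big]<\infty,
\end{equation}
then
\[
\E[\pair{\bu}{\Z_T}]=\pair{\bc(T)}{\bg}.
\]
\end{theorem}

\begin{proof}
The bounds \eqref{eq:moments} justify each use of Fubini's theorem below. Fix $\tau\le T$. Changing the order of integration and using \eqref{eq:ode} at $\bx=\Z_t$, we get almost surely
\[
\int_0^\tau\!\!\int_0^{\tau-s}\pair{\oL(\bc(s))}{\Z_t}\,dt\,ds
=\int_0^\tau\pair{\bc(\tau-t)-\bu}{\Z_t}\,dt
=\int_0^\tau\pair{\bc(s)}{\Z_{\tau-s}}\,ds-\int_0^\tau\pair{\bu}{\Z_t}\,dt .
\]
By the definition of $M$, this says that
\begin{equation}\label{eq:identity}
\int_0^\tau\big(\pair{\bu}{\Z_t}-\pair{\bc(t)}{\bg}\big)\,dt=\int_0^\tau M_{\tau-s}(\bc(s))\,ds .
\end{equation}
Lemma~\ref{lem:centered} and \eqref{eq:moments} give $\E[M_t(\bc(s))]=0$ for all $s,t$. Therefore
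\begin{equation}\label{eq:integrated}
\int_0^\tau\E[\pair{\bu}{\Z_t}]\,dt=\int_0^\tau\pair{\bc(t)}{\bg}\,dt,\qquad\tau\in[0,T].
\end{equation}
The right integrand is continuous by \eqref{eq:ode}. The left one is continuous because $\E[M_t(\bc(0))]=0$ expresses it as $\pair{\bu}{\bg}+\int_0^t\E[\pair{\oL(\bc(0))}{\Z_r}]\,dr$. Taking the left derivative of \eqref{eq:integrated} at $\tau=T$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:original}
Theorem~\ref{th:main} contains Theorem~3.13 in \citet{CPS}, where $\bg=\e_\emptyset$, and its version for general $\bg$, Corollary~3.15 there. Besides \eqref{eq:ode} and \eqref{eq:moments}, these results assume that $\bu$ and all $\bc(t)$ lie in a set $\mathcal U\subseteq\mathcal D(\oL)$ such that, for each $\bv\in\mathcal U$, the process $\sup_{r\le t}V^1_r$ is locally integrable and both $V^2$ and $\pair{\bv}{\Z}$ are c\`adl\`ag. Then $\int_0^tV^2_r\,dr$ is finite, continuous and adapted, hence locally bounded, so $\bv$ is admissible. We have used neither the c\`adl\`ag property of $\pair{\bv}{\Z}$ nor any left-continuity of $b_t,a_t,K_t$.
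\end{remark}

The original theorem is now proved. Since $\oL$ does not appear on the left side of \eqref{eq:identity}, the same identity gives somewhat more.

\begin{proposition}\label{prop:weaker}
Theorem~\ref{th:main} remains true if the second bound in \eqref{eq:moments} is replaced by
\[
\int_0^T\!\!\int_0^T|\pair{\oL(\bc(s))}{\Z_t}|\,ds\,dt<\infty\qquad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
Let $\Xi$ be an integrable bound for $\sup_{s,t}|\pair{\bc(s)}{\Z_t}|$. Fix $\tau\le T$ and set
\[
\rho_n:=T\wedge\inf\Big\{t:\int_0^t\!\!\int_0^T|\pair{\oL(\bc(s))}{\Z_r}|\,ds\,dr\ge n\Big\},
\qquad
R_n:=\int_0^\tau M_{(\tau-s)\wedge\rho_n}(\bc(s))\,ds .
\]
On $[0,\rho_n]$ we have $|M(\bc(s))|\le2\Xi+\int_0^{\rho_n}|\pair{\oL(\bc(s))}{\Z_r}|\,dr$, and this bound is $ds\otimes\PP$-integrable. So Lemma~\ref{lem:centered} applies for almost every $s$, and $\E[R_n]=0$. Changing the order of integration as before,
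\[
R_n=\int_0^\tau\big(\pair{\bc(s)}{\Z_{(\tau-s)\wedge\rho_n}}-\pair{\bc(s)}{\bg}\big)\,ds
-\int_0^{\tau\wedge\rho_n}\pair{\bc(\tau-t)-\bu}{\Z_t}\,dt .
\]
Thus $|R_n|\le4T\,\Xi$, and almost surely $R_n$ equals the left side of \eqref{eq:identity} for large $n$. Dominated convergence gives \eqref{eq:integrated}.

It remains to check that $t\mapsto\E[\pair{\bu}{\Z_t}]$ is continuous. Let $(\sigma_k)$ localize $\Lambda(\bc(0))$. By Lemma~\ref{lem:centered},
\[
\E[\pair{\bu}{\Z_{t\wedge\sigma_k}}]=\pair{\bu}{\bg}+\E\Big[\int_0^{t\wedge\sigma_k}\pair{\oL(\bc(0))}{\Z_r}\,dr\Big].
\]
These functions of $t$ are continuous. They converge uniformly to $\E[\pair{\bu}{\Z_t}]$, the error being at most $2\E[\Xi1_{\{\sigma_k<T\}}]$.
\end{proof}

\section{Score matching with entire sig-jump-diffusions}\label{sec:score}

We close with the application in Section~4.3 of \citet{CPS}. There $X$ is the time-extended forward process, and its starting point $\bg$ is drawn from a law $p_{\mathrm{data}}$. The perturbed data $Y_t$ form a finite vector of components of $\Z_t$. Let $\mathcal K$ be the generator of $Y$ with its drift term removed. A conditional generalized score $S_t(\cdot\,|\,\bg)$ is defined by requiring, for all test functions $f$,
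\begin{equation}\label{eq:score}
\E[\mathcal Kf(Y_t)\,|\,\bg]=-\E[\nabla f(Y_t)^\top S_t(Y_t\,|\,\bg)\,|\,\bg].
\end{equation}
Given a weight $\lambda\ge0$ and a parametric family of test functions $h_\theta(t,\cdot)$, one minimizes
\[
\mathcal J(\theta):=\E\Big[\int_0^T\lambda(t)\,\|\nabla h_\theta(t,Y_t)-S_t(Y_t\,|\,\bg)\|^2\,dt\Big].
\]
As is implicit there, $\|\nabla h_\theta\|^2$, $\mathcal Kh_\theta$ and $\|S_t\|^2$ are taken to be $\lambda(t)\,dt\otimes\PP$-integrable along $Y$.

\begin{corollary}\label{cor:score}
For each $\theta$, let $\bv_\theta\in\cS^*$ satisfy
\[
\pair{\bv_\theta}{\Z_T}=\int_0^T\lambda(t)\big(\|\nabla h_\theta\|^2+2\mathcal Kh_\theta\big)(t,Y_t)\,dt,
\]
and let $\bc_\theta$ solve \eqref{eq:ode} with $\bu=\bv_\theta$. Suppose that the assumptions of Theorem~\ref{th:main} or of Proposition~\ref{prop:weaker} hold for $p_{\mathrm{data}}$-almost every $\bg$. Then $\mathcal J(\theta)$ and $\int\pair{\bc_\theta(T)}{\bg}\,p_{\mathrm{data}}(d\bg)$ differ by a constant independent of $\theta$. In particular, they have the same minimizers.
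\end{corollary}

\begin{proof}
Following \citet{Hyv} and \citet{CPS}, expand the square and apply \eqref{eq:score} to the cross term. This gives
\[
\mathcal J(\theta)=\E[\pair{\bv_\theta}{\Z_T}]+\E\Big[\int_0^T\lambda(t)\,\|S_t(Y_t\,|\,\bg)\|^2\,dt\Big].
\]
The last term does not involve $\theta$. By Theorem~\ref{th:main} or Proposition~\ref{prop:weaker}, $\E[\pair{\bv_\theta}{\Z_T}\,|\,\bg]=\pair{\bc_\theta(T)}{\bg}$.
\end{proof}

\end{document}
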